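\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb,times}
\usepackage[margin=2.5cm]{geometry}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\per}{\mathrm{per}}
\newcommand{\XX}{\mathcal{X}}
\newcommand{\ZZ}{\mathcal{Z}}
\newcommand{\WW}{\mathcal{W}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\LL}{\mathcal{L}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\spn}{span}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remarks}[theorem]{Remarks}
\newtheorem{example}[theorem]{Example}

\title{A short proof of the resonant Lyapunov centre theorem}
\author{Claude}
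\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the Lyapunov centre theorem of Ahmad, Groves \& Nilsson, which concerns reversible Hamiltonian systems with a detuned semisimple $1:1$ or $1:-1$ resonance. Quasilinear systems, non-constant symplectic structures and spectrum at the origin are all covered. The two-parameter branch of periodic solutions is obtained from one application of the implicit-function theorem in a space of reversible loops. No variational principle or Lyapunov-Schmidt reduction is needed, and the hypothesis of translational symmetry turns out to be redundant.

As a supplement we show that the amplitudes of the two modes can serve as the parameters when there is an additional symmetry, as there is for hydroelastic waves. One example shows that they cannot do so in general, and another that a condition used tacitly in the original proof is necessary.
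\end{abstract}

\section{Introduction}

\subsection{Resonant Hamiltonian systems}

A pair of simple eigenvalues $\pm\ii\kappa$ of a real matrix $L$ gives rise to a plane filled with periodic orbits of $\dot v=Lv$. According to the \emph{Lyapunov centre theorem} these orbits survive a nonlinear Hamiltonian perturbation if no other integer multiple of $\ii\kappa$ is an eigenvalue (see Kielh\"ofer \cite[\S I.11]{Kielhoefer}), and Devaney \cite{Devaney} showed that reversibility can take the place of the Hamiltonian structure. Iooss \cite{Iooss} treated infinite-dimensional reversible systems with continuous spectrum at the origin, under the condition that the equation for the mean value of the solution can be solved (see Groves, Sun \& Wahl\'en \cite[Theorem 4.1]{GSW} for an abstract statement).

Ahmad, Groves \& Nilsson \cite[Theorem 1.2]{AGN} considered two pairs of imaginary eigenvalues which cross as a parameter is varied. They obtained a two-parameter branch of periodic solutions and used it to construct doubly periodic hydroelastic waves (see also the thesis of Ahmad \cite{Ahmad}; our comparisons refer to the arXiv version of \cite{AGN}). Their argument applies two successive Lyapunov-Schmidt reductions to an action functional. The reduced functional is expressed in terms of invariants, its leading coefficients are computed in a symplectic basis, and the implicit-function theorem is then used twice more.

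In this article we prove the theorem directly. In a space of reversible loops the linearised problem has a two-dimensional kernel, and there are two parameters, namely the detuning and the frequency. We rewrite the problem as $G(u,\mu)=0$, where $\dd_1G[0,0]$ is the projection along this kernel, and divide by the amplitude. The derivative of the resulting equation can be read off from the eigenvalue equation, and it is invertible because the eigenvalues cross with non-zero speed.

The individual devices are classical. Division by the amplitude is the method of Crandall \& Rabinowitz \cite{CR}, the use of reversible loops is standard (see Vanderbauwhede \cite{Vanderbauwhede}), the removal of a kernel by a finite-rank correction is due to Schmidt (see Vainberg \& Trenogin \cite{VT}), and the separate treatment of the mean value is Iooss's idea. Two-parameter bifurcation from a two-dimensional kernel has been studied by Lyapunov-Schmidt reduction in several water-wave problems, for example by Baldi \& Toland \cite{BT}, Ehrnstr\"om, Escher \& Wahl\'en \cite{EEW} and Lokharu, Seth \& Wahl\'en \cite{LSW}; the supplementary result in Section \ref{Symmetry} follows their method.

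\subsubsection*{Hamiltonian formalism}

Throughout, $X$ and $Z$ are real Hilbert spaces with a continuous, dense embedding $X\subseteq Z$, and $\Lambda_1\times U$ is a neighbourhood of the origin in $\R\times X$. Gradients, adjoints and orthogonality refer to a continuous inner product $\langle\cdot\,,\cdot\rangle$ on $Z$, which may be weaker than that of $Z$ itself. A Hamiltonian system consists of a Hamiltonian $H^{\mu_1}(v)$ and an exact symplectic form $\langle J^{\mu_1}(v)\,\cdot\,,\cdot\rangle$ with primitive $\langle\alpha^{\mu_1}(v),\cdot\rangle$ (see \cite[\S1.1]{AGN}). The only part of this structure that we use is that $J^{\mu_1}(v)\in\LL(Z)$ is invertible, skew-symmetric and a smooth function of $(\mu_1,v)\in\Lambda_1\times U$. We write $J_0=J^0(0)$, and denote the Fourier coefficients of a $2\pi$-periodic function by
$$[u]_k=\frac{1}{2\pi}\int_0^{2\pi}u(\tau)\ee^{-\ii k\tau}\,\dd\tau.$$

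\subsection{The main result}

We study the equation
\begin{equation}\label{Main eqn}
v_t=L^{\mu_1}v+N^{\mu_1}(v).
\end{equation}
Here $L^{\mu_1}\in\LL(X,Z)$ is smooth in $\mu_1$ and closed as an operator in $Z$, while $N^{\mu_1}(v)\in Z$ is smooth in $(\mu_1,v)\in\Lambda_1\times U$ with $N^{\mu_1}(0)=0$ and $\dd N^{\mu_1}[0]=0$. We put $L=L^0$ and number the hypotheses as in \cite{AGN}.

\begin{itemize}
\item[(H1)] The right-hand side of \eqref{Main eqn} is the Hamiltonian vector field $J^{\mu_1}(v)^{-1}\nabla H^{\mu_1}(v)$.

\item[(H2)] An involution $R\in\LL(X)\cap\LL(Z)$ anticommutes with $L^{\mu_1}$ and $N^{\mu_1}$, and
$$H^{\mu_1}(Rv)=H^{\mu_1}(v),\quad R^\ast\alpha^{\mu_1}(Rv)=-\alpha^{\mu_1}(v),\quad R^\ast J^{\mu_1}(Rv)R=-J^{\mu_1}(v).$$
A function $v$ is called \emph{reversible} if $v(-t)=Rv(t)$.

\item[(H3)] There are smooth families of eigenvalues $\ii\kappa_j^{\mu_1}\in\ii\R$ and eigenvectors $e_j^{\mu_1}$ of $L^{\mu_1}$, $j=1,2$, with
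$$\kappa_1^0=\kappa_2^0=:\kappa>0,\qquad \kappa_1'\neq\kappa_2',\qquad\text{where }\kappa_j'=\partial_{\mu_1}\kappa_j^{\mu_1}\big|_{\mu_1=0}.$$
The vectors $e_j=e_j^0$ satisfy $Re_j=\bar e_j$, and $\ii\kappa$ is an isolated, geometrically and algebraically double eigenvalue of $L$ with eigenspace $\spn\{e_1,e_2\}$.

\item[(H4)] Zero is (i) in the resolvent set of $L$, or (ii) in its continuous spectrum, or (iii) a geometrically simple, algebraically double eigenvalue, not necessarily isolated, with
$$Lf_1=0,\qquad Lf_2=f_1,\qquad Rf_1=-f_1,\qquad Rf_2=f_2.$$
We set $f_1=f_2=0$ in cases (i) and (ii), and let $\Pi_0$ be the orthogonal projection onto $E_0=\spn\{f_1,f_2\}$.

\item[(H5)] The operator $\ii k\kappa I-L:X\to Z$ is invertible for all integers $k$ with $|k|\geq2$.

\item[(H6)] For these $k$ one has $|k|\,\|(\ii k\kappa I-L)^{-1}\|_{Z\to Z}+\|(\ii k\kappa I-L)^{-1}\|_{Z\to X}\lesssim1$.

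\item[(H7)] Translation in the direction $f_1$ leaves $J^{\mu_1}$ and $H^{\mu_1}$ unchanged.

\item[(H8)] This hypothesis is required only when zero is neither in the resolvent set nor an isolated eigenvalue of $L$. Let
$$N^\star(u,\mu_1,\mu_2)=\Big[J^{\mu_1}(u)\big((\kappa+\mu_2)u_\tau-L^{\mu_1}u-N^{\mu_1}(u)\big)+J_0Lu\Big]_0$$
for small $\mu_1,\mu_2$ and $U$-valued $u\in H^1_\per(\R,Z)\cap L^2_\per(\R,X)$. The equation
$$Lu^\dag=J_0^{-1}(I-\Pi_0)N^\star(u,\mu_1,\mu_2)$$
determines a unique $u^\dag\in(I-\Pi_0)X$, which is a smooth function of $(u,\mu_1,\mu_2)$. If zero is an embedded eigenvalue, it is understood that $J_0f_1\in E_0$.
\end{itemize}

\begin{remarks}
The first three remarks explain how the statement in \cite{AGN} is being read.
\begin{itemize}
\item[(i)] The multiplicity of $\ii\kappa$ is specified in \cite[\S1.1]{AGN}, and its spectral projection is used in \cite[\S2]{AGN}. We have recorded both in (H3).
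\item[(ii)] The formula for $N^\star$ in \cite[\S1.2]{AGN} has a misprinted second factor $J^{\mu_1}(u)$. Ours is, up to normalisation, the formula verified in \cite[\S4.3]{AGN}.
\item[(iii)] The last sentence of (H8) is not stated in \cite{AGN}, but is used in the proof of Lemma 2.4 there, where a multiple of $(I-\Pi_0)J_0f_1$ is discarded. Without it there may be no non-constant periodic solutions at all (Example \ref{Embedded example}). It plays no role for hydroelastic waves.
\item[(iv)] Our proof does not use (H7).
\end{itemize}
\end{remarks}

\begin{theorem}\label{LCT}
Assume (H1)--(H6) and (H8), and fix a real number $a\neq0$. There exist $\varepsilon>0$ and a smooth mapping
$$(-\varepsilon,\varepsilon)^2\ni(t_1,t_2)\mapsto(u,\mu_1,\mu_2)\in\big(H^2_\per(\R,Z)\cap H^1_\per(\R,X)\big)\times\R^2$$
such that $v(t)=u((\kappa+\mu_2)t)$ is a reversible, $2\pi/(\kappa+\mu_2)$-periodic solution of \eqref{Main eqn}, and
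\begin{equation}\label{Asymptotics}
u=2t_1\re\big((e_1+(a+t_2)e_2)\ee^{\ii\tau}\big)+O(t_1^2),\qquad \mu_1,\mu_2=O(|t_1|).
\end{equation}
The triples $(u,\mu_1,\mu_2)$ with $t_1>0$ are pairwise distinct, even up to translation in $\tau$.
\end{theorem}

Restricting to $0\leq t_1,t_2<\varepsilon$ gives \cite[Theorem 1.2]{AGN}, with a stronger norm and an explicit leading term. The whole proof is contained in Section \ref{Proof}; Sections \ref{Symmetry} and \ref{Examples} are supplementary.

\section{Proof of the main result}\label{Proof}

Write $\mu=(\mu_1,\mu_2)$. The function $v(t)=u((\kappa+\mu_2)t)$ solves \eqref{Main eqn} precisely when $u$ is a zero of
$$F(u,\mu)=J_0^{-1}J^{\mu_1}(u)\big((\kappa+\mu_2)u_\tau-L^{\mu_1}u-N^{\mu_1}(u)\big);$$
the invertible prefactor is included only to match (H8). We work in the spaces
\begin{align*}
\XX&=\{u\in H^2_\per(\R,Z)\cap H^1_\per(\R,X): u(-\tau)=Ru(\tau)\},\\
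\ZZ&=\{f\in H^1_\per(\R,Z): f(-\tau)=-Rf(\tau)\}.
\end{align*}
Composition with a smooth mapping $h$ between Hilbert spaces is a smooth operation on $H^1_\per$, because a loop $y$ has compact range, near which each derivative of $h$ is bounded, and $h(y)_\tau=\dd h[y]y_\tau$. We apply this standard fact to $y=(u,u_\tau,\mu)$. Since (H2) gives $J_0^{-1}J^{\mu_1}(Rv)R=RJ_0^{-1}J^{\mu_1}(v)$, it follows that $F$ maps a neighbourhood of the origin in $\XX\times\R^2$ smoothly into $\ZZ$. All functions of $(u,\mu)$ below are defined on such a neighbourhood.

We begin with the mean value of $F$.

\begin{proposition}\label{Mean}
There is a smooth $X$-valued function $g(u,\mu)$ with $Rg=g$ and $Lg=[F]_0$.
\end{proposition}

\begin{proof}
It suffices to find smooth functions $x(u,\mu)\in X$ and $c_1(u,\mu),c_2(u,\mu)\in\R$ with
\begin{equation}\label{Modulo}
[F]_0=Lx+c_1f_1+c_2f_2.
\end{equation}
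Indeed $R[F]_0=-[F]_0$, so applying $\frac12(I-R)$ to \eqref{Modulo} shows that $g=\frac12(I+R)x+c_1f_2$ has the required properties.

If zero is in the resolvent set or is an isolated eigenvalue, then $L$ is invertible on the spectral complement of $E_0$ (see Kato \cite[\S III.6]{Kato}), and \eqref{Modulo} follows. Otherwise we use (H8). Because $J_0^{-1}N^\star=[F]_0+L[u]_0$, it gives
$$[F]_0=L(u^\dag-[u]_0)+J_0^{-1}\Pi_0N^\star.$$
In case (H4)(ii) the last term is zero. In case (H4)(iii) both $n=J_0^{-1}N^\star$ and $f_1$ change sign under $R$, so that
$$\langle N^\star,f_1\rangle=\langle J_0n,f_1\rangle=\langle J_0Rn,Rf_1\rangle=-\langle J_0n,f_1\rangle=0$$
by (H2). Thus $\Pi_0N^\star$ lies on the line $E_0\cap\{f_1\}^\perp$. This line is spanned by $J_0f_1$, and the last term is therefore a multiple of $f_1$.
\end{proof}

The next step is to remove the linear part of $F$. Let $P$ be the spectral projection of $L$ at $\ii\kappa$, that is the projection onto $\spn\{e_1,e_2\}$ along the range of $\ii\kappa I-L$, and let $Cz=R\bar z$. The symmetry conditions in $\XX$ and $\ZZ$ read $C[u]_k=[u]_k$ and $C[f]_k=-[f]_k$. The involution $C$ anticommutes with $\ii sI-L^{\mu_1}$ for every real $s$, which has two consequences. Firstly, $C$ commutes with $P$. Secondly, we may replace $e_j^{\mu_1}$ by $\frac12(I+C)e_j^{\mu_1}$, which does not alter $e_j$, and thus assume that
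$$\phi_j^{\mu_1}=2\re(e_j^{\mu_1}\ee^{\ii\tau})\in\XX,\qquad L^{\mu_1}\phi_j^{\mu_1}=\kappa_j^{\mu_1}\partial_\tau\phi_j^{\mu_1}.$$
With $\phi_j=\phi_j^0$, the formula $\PP u=2\re(P[u]_1\ee^{\ii\tau})$ defines a bounded projection of $\XX$ onto $\R\phi_1\oplus\R\phi_2$; we call its kernel $\WW$. The operator
$$\KK=\kappa\partial_\tau-L+\partial_\tau\PP\in\LL(\XX,\ZZ)$$
satisfies
\begin{equation}\label{K identities}
\KK\phi_j=\partial_\tau\phi_j,\qquad \KK(I-\PP)=\kappa\partial_\tau-L.
\end{equation}

\begin{proposition}\label{G}
The operator $\KK$ is injective, and there is a smooth $\XX$-valued function $G(u,\mu)$ such that $\KK G=F$.
\end{proposition}

\begin{proof}
One has $[\KK u]_k=K_k[u]_k$, where
$$K_0=-L,\qquad K_1=\ii\kappa I-L+\ii P,\qquad K_k=\ii k\kappa I-L\quad(k\geq2),$$
and each $K_k$ anticommutes with $C$. The operator $K_1:X\to Z$ is invertible, since it acts as $\ii I$ on the range of $P$ and as $\ii\kappa I-L$ on its kernel. By (H5), (H6) and Parseval's identity, $\KK$ therefore restricts to an isomorphism $\KK_\ast$ between the subspaces of $\XX$ and $\ZZ$ consisting of functions with zero mean. An element of $\ker\KK$ is thus a constant in $\ker L=\R f_1$ which is fixed by $R$, and hence zero. Finally, Proposition \ref{Mean} shows that $G=\KK_\ast^{-1}(F-[F]_0)-g$ satisfies $\KK G=F$.
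\end{proof}

It remains to solve $G(u,\mu)=0$. Define $\lambda_j(\mu)=\mu_2-\kappa_j'\mu_1$, and note that $\mu\mapsto(\lambda_1(\mu),\lambda_2(\mu))$ is an isomorphism of $\R^2$ because $\kappa_1'\neq\kappa_2'$.

\begin{lemma}\label{Linearisation}
The function $G$ satisfies
$$G(0,\mu)=0,\qquad \dd_1G[0,0]=I-\PP,\qquad \dd_1G[0,\mu]\phi_j^{\mu_1}=\lambda_j(\mu)\phi_j+O(|\mu|^2).$$
\end{lemma}

\begin{proof}
The first two identities follow from $F(0,\mu)=0$, $\dd_1F[0,0]=\kappa\partial_\tau-L$, equation \eqref{K identities} and the injectivity of $\KK$. For the third, observe that
$$\KK\,\dd_1G[0,\mu]\phi_j^{\mu_1}=\dd_1F[0,\mu]\phi_j^{\mu_1}=(\kappa+\mu_2-\kappa_j^{\mu_1})\,J_0^{-1}J^{\mu_1}(0)\,\partial_\tau\phi_j^{\mu_1}.$$
The scalar factor vanishes at $\mu=0$, so the derivative of the right-hand side there is $\mu\mapsto\lambda_j(\mu)\partial_\tau\phi_j=\KK(\lambda_j(\mu)\phi_j)$. Using injectivity again, we find that the smooth function $\mu\mapsto\dd_1G[0,\mu]\phi_j^{\mu_1}$ has value zero and derivative $\mu\mapsto\lambda_j(\mu)\phi_j$ at the origin.
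\end{proof}

\begin{proof}[Proof of Theorem \ref{LCT}]
We seek a solution of the form
$$u=t_1\psi,\qquad \psi=\phi_1^{\mu_1}+(a+t_2)\phi_2^{\mu_1}+w,\qquad w\in\WW.$$
Since $G(0,\mu)=0$, one has $G(t_1\psi,\mu)=t_1\Phi$, where
$$\Phi(w,\mu,t_1,t_2)=\int_0^1\dd_1G[st_1\psi,\mu]\psi\,\dd s$$
is a smooth $\XX$-valued function near the origin of $\WW\times\R^4$. Lemma \ref{Linearisation} gives
$$\Phi(w,\mu,0,t_2)=w+\lambda_1(\mu)\phi_1+(a+t_2)\lambda_2(\mu)\phi_2+O(|\mu|^2+|\mu|\,\|w\|_\XX).$$
Hence $\Phi(0,0,0,t_2)=0$, and the derivative of $\Phi$ with respect to $(w,\mu)$ at the origin is the isomorphism
$$\WW\times\R^2\to\XX=\WW\oplus\R\phi_1\oplus\R\phi_2,\qquad (w,\mu)\mapsto w+\lambda_1(\mu)\phi_1+a\lambda_2(\mu)\phi_2.$$
The implicit-function theorem yields smooth functions $w(t_1,t_2)$, $\mu(t_1,t_2)$ for which $\Phi=0$, and therefore $F=\KK G=0$. By uniqueness they vanish when $t_1=0$, which proves \eqref{Asymptotics}.

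Finally, $P[u]_1=t_1Pe_1^{\mu_1}+t_1(a+t_2)Pe_2^{\mu_1}$, and the vectors $Pe_j^{\mu_1}$ are linearly independent for small $\mu_1$. A translation in $\tau$ multiplies $P[u]_1$ by a number of modulus one, so $\mu_1$ and any translate of $u$ determine $t_1>0$ and $t_2$.
\end{proof}

\section{Application to systems with an additional symmetry}\label{Symmetry}

The parameters in Theorem \ref{LCT} are an overall amplitude and the ratio of the two modes. A symmetry which distinguishes the modes allows one to use their individual amplitudes instead. Suppose that $S\in\LL(X)\cap\LL(Z)$ commutes with $L^{\mu_1}$ and $N^{\mu_1}$, that $S^m=I$ for some $m\geq1$, and that
\begin{equation}\label{S}
S^\ast J^{\mu_1}(Sv)S=J^{\mu_1}(v),\qquad Sf_1=f_1,\qquad Se_j=\ee^{\ii\theta_j}e_j,\qquad \ee^{\ii\theta_1}\neq\ee^{\ii\theta_2}.
\end{equation}
In the hydroelastic problem \cite[\S4]{AGN} the vectors $e_1$, $e_2$ and $f_1$ lie in the Fourier modes $1$, $-1$ and $0$ of a periodic variable $z$, and one can take $S$ to be the translation $z\mapsto z+\frac\pi2$.

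\begin{proposition}
Under these additional assumptions the equation $F(u,\mu)=0$ has a smooth family of solutions $(u,\mu)(r)\in\XX\times\R^2$, defined for all small $r\in\R^2$, with $\PP u=r_1\phi_1+r_2\phi_2$ and $(u,\mu)(0)=0$.
\end{proposition}

\begin{proof}
Let $T_ju=Su(\cdot-\theta_j)$ and $\XX_j=\{u\in\XX:T_ju=u\}$, so that $T_j^m=I$ and $\PP\XX_j=\R\phi_j\subseteq\XX_j$. The formulae for $F$, $\PP$ and $\KK$ make sense for non-reversible loops and commute with $T_j$; on such loops $\KK$ has kernel $\R f_1$. For $u\in\XX_j$ we thus have $T_jG=G+cf_1$ for some $c\in\R$, and $m$-fold iteration gives $cf_1=0$. Hence $G(\cdot,\mu)$ preserves $\XX_j$.

By Lemma \ref{Linearisation} and the implicit-function theorem, the equations $(I-\PP)G(u,\mu)=0$ and $\PP u=r_1\phi_1+r_2\phi_2$ have a unique small solution $u(r,\mu)$, with $u(0,\mu)=0$ and $\partial_{r_j}u(0,0)=\phi_j$. Solving them in $\XX_j$ shows that $u(r,\mu)\in\XX_j$ when $r$ lies on the $r_j$-axis. Consequently
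$$\PP G(u(r,\mu),\mu)=r_1b_1(r,\mu)\phi_1+r_2b_2(r,\mu)\phi_2$$
with smooth functions $b_j$. Since $\PP\,\dd_1G[0,\mu]=O(|\mu|)$ and $\partial_{r_j}u(0,\mu)=\phi_j^{\mu_1}+O(|\mu|)$, Lemma \ref{Linearisation} gives $b_j(0,\mu)=\lambda_j(\mu)+O(|\mu|^2)$. We can therefore solve $b_1=b_2=0$ for $\mu=\mu(r)$.
\end{proof}

\section{Two examples}\label{Examples}

In both examples $X=Z$. Each complex coordinate carries the symplectic form $\im(z_1\bar z_2)$, and $R$ acts on it by conjugation. The first example shows that (H1)--(H8) alone do not allow the two amplitudes to be prescribed freely.

\begin{example}
The Hamiltonian $\frac12|A|^2+\frac12(1+\mu_1)|B|^2+|A|^2\re(A\bar B)$ on $\C^2$ generates the system
$$A_t=\ii(A+2|A|^2B+A^2\bar B),\qquad B_t=\ii((1+\mu_1)B+|A|^2A),$$
which satisfies (H1)--(H8) with $\kappa=1$. Let $u=(A,B)$ be a small $2\pi$-periodic solution of $F(u,\mu)=0$ with $\mu$ small. The system is invariant under time translations and phase rotations, so $y=u_\tau-\ii u$ solves the equation linearised at $u$, whence $|y_\tau-\ii y|\leq\frac12|y|$. On the other hand, the $\C^2$-valued function $y$ has no $\ee^{\ii\tau}$ component, so that $\|y_\tau-\ii y\|_{L^2}\geq\|y\|_{L^2}$. It follows that $y=0$, that is $u=(A_0,B_0)\ee^{\ii\tau}$, and the second equation becomes
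$$(\mu_2-\mu_1)B_0=|A_0|^2A_0.$$
If $A_0\neq0$, then $B_0/A_0$ is real and non-zero. In particular there is no such solution with $(A_0,B_0)=(r_1,0)$ or $(r_1,\ii r_2)$, where $r_1\neq0$ and $r_2$ are real. The restriction of the reduced functional to amplitudes of the latter form in \cite[\S2]{AGN} therefore requires a further assumption; Section \ref{Proof} avoids this step.
\end{example}

The second example shows that the last sentence of (H8) cannot be omitted.

\begin{example}\label{Embedded example}
For $v=(A,B,q,p,y)\in\C^2\times\R^2\times L^2((0,1),\C)$ define
$$Q=\tfrac12(|A|^2+|B|^2),\qquad \ell=p+\re\int_0^1y(s)\,\dd s,\qquad \langle v,v\rangle=2Q+q^2+\ell^2+\|y\|_{L^2}^2.$$
Give $(q,p)$ the canonical symplectic form and the reverser $(q,p)\mapsto(-q,p)$. The Hamiltonian
$$H^{\mu_1}=(2+\ell)Q+\tfrac12\mu_1|B|^2+\tfrac12p^2+\tfrac12\int_0^1s|y(s)|^2\,\dd s$$
generates the system
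$$A_t=\ii(2+\ell)A,\quad B_t=\ii(2+\mu_1+\ell)B,\quad q_t=p+Q,\quad p_t=0,\quad y_t=\ii(sy+Q).$$
The operator $L$ is bounded with spectrum $\{\pm2\ii\}\cup\ii[-1,1]$, and (H1)--(H7) hold with $\kappa=2$, where $f_1$ and $f_2$ are the coordinate vectors for $q$ and $p$. Since $\nabla\ell=f_2$, we find that
$$N^\star=-\big[Qf_2+(\ell A,(\ell+\mu_1)B,0,0,0)\big]_0.$$
Thus $J_0^{-1}(I-\Pi_0)N^\star$ lies in the $(A,B)$-subspace, on which $L$ is invertible, and (H8) holds apart from its last sentence.

However, $Q$ is a first integral, and the time average $y_0$ of $y$ along a periodic solution satisfies $sy_0(s)+Q=0$. Because $1/s\notin L^2(0,1)$, this forces $Q=0$. Periodicity then gives $p=0$ and $y=0$, so that the only periodic solutions are the equilibria $qf_1$.
\end{example}

\end{document}
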